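# Fully Complete Games for Effectful Dependent Types

Claude

*Autonomous unpublished manuscript*

## Abstract

A game semantics describes a language exactly when its strategies are definable. For simple types, this is known in the presence of recursion, choice, control and state. For dependent types, Vákár's thesis proves it for a pure calculus with an infinitary rule, at types with at most one, strictly positive, identity type. It leaves effects open.

Our first result is a game model of that type theory extended with a monad of computations, on which types may depend. Moves carry equations, and Player may claim only what follows from Opponent's claims. The model is sound and faithful, and every finite strategy is definable. This holds at all types and for every combination of algebraic operations, control and recursion. A congruence rule replaces the infinitary one. Without recursion all strategies are finite, so the interpretation is full.

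Our second result concerns local state. For types that depend only on pure terms, we characterise the finite history-sensitive strategies definable with general references, and those definable with ground references.

> *What I tell you three times is true.* — Lewis Carroll

## 1 Introduction

### 1.1 Motivation

Simply typed game semantics accounts for an effect by relaxing a condition on strategies. Giving up totality yields recursion [4], giving up innocence yields state [6, 7], giving up well-bracketing yields control [8], and giving up determinism yields choice [9]. In each case, the finite strategies of the relaxed kind are meanings of programs.

Vákár's thesis [1], based on work with Abramsky and Jagadeesan [2, 3], constructs a game model of a call-by-name dependent type theory $\mathsf{DTT_{CBN}}$. Its completeness theorem [1, §4.5] states that the model is sound and faithful, and full at types with no identity type or a single strictly positive one. Fullness uses a rule Ty-Ext, which equates two families of types and has a premise for each of their closed instances.

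That theorem covers no effects. In [1, §4.6], definability is conjectured for recursion, and the usual arguments for state, choice and control are found to break down at $\Sigma$-types. The chapter ends by proposing a game semantics for a calculus whose types confine the effects. Some confinement is known to be necessary [19, 20].

### 1.2 Goals and Key Contributions

Our goal is to extend the completeness theorem to all four effects. We contribute:

- a sound and faithful model of $\mathsf{DTT_{CBN}}$ with a monad, algebraic operations, control and recursion (Theorem 4.1);
- definability of its finite strategies at all types, without Ty-Ext (Theorem 4.3);
- a proof that, with recursion, neither finiteness nor a non-effective calculus can be avoided (Proposition 4.4);
- a compositional history-sensitive model of local state, with definability for general and for ground references (Theorem 5.3).

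| | [1, §4.5] | Section 4 | Section 5 |
|---|---|---|---|
| Effects | none | operations, control, recursion | these and references |
| Identity types | at most one, strictly positive | anywhere | anywhere, over pure types |
| Types depend on | pure terms | all terms | pure terms |
| Additional rule | Ty-Ext | Cong | Cong |

Our model imposes a new condition on the usual strategies, and we make no claim about fullness of the model of [1]. We fall short of a uniform statement in one respect. For types that depend on *stateful* computations, we obtain only an indirect description of the definable strategies (Remark 5.4).

### 1.3 Outline

Section 2 fixes the syntax and Section 3 constructs the model. Section 4 proves completeness, and Section 5 treats local state.

**Remark 1.1 (Related Work).** Yamada [11] gives a game semantics of pure Martin-Löf type theory. The closest effectful work is by Blot and Laird [10], who prove full abstraction and full completeness results for a dependent type theory with recursion and control. To our knowledge, they treat neither identity types nor state.

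Several of our tools have earlier sources:

- Laurent [12] labels moves with atomic formulas in a fully complete model of first-order logic.
- Congruence closure on erased terms is the equality of Sjöberg and Weirich [13].
- Our ground types refer to their own inhabitant, like self types [14].
- Polymorphic answer types are a known way to exclude control [15].
- Lemma 3.6 follows the induction for hereditary substitution [16].
- Section 5 adapts trace semantics [17] and the simply typed definability arguments of [6, 7].

## 2 Preliminaries

### 2.1 Strategies as Trees

A **prime** is a simple type $(P_1,\dots,P_n)\to o$, where $n\ge0$ and the $P_i$ are primes. A **tree** of this type has the form $\lambda x_1\dots x_n.M$. Its **body** $M$ is either $\bot$ or $y\,N_1\dots N_m$, where $y$ is a variable and the $N_i$ are trees of its argument types. These $\eta$-long Böhm trees are the innocent strategies [4, 5]: abstractions are Opponent moves, head variables are Player moves, and branches are P-views.

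Single letters stand for tuples where the types require it, and a variable also stands for its $\eta$-expansion. Composition is substitution followed by normalisation, written $\sigma[\tau/x]$. It is associative, has variables as units, preserves finite trees and is continuous in the prefix order. If $\tau_i=\lambda y.L$, then

$$(x_i\,N)[\tau/x]=L\big[N[\tau/x]/y\big].\tag{1}$$

When the calculus has no recursion, "tree" means a finite tree without $\bot$. Such trees are closed under composition.

We fix a **congruence** $\approx$ on trees, that is, an equivalence compatible with abstraction and with both arguments of substitution. It may be equality, the congruence generated by an algebraic theory, or equality in some simply typed model.

**Definition 2.1 (Entailment).** Let $E$ be a set of equations between trees. We write $E\Vdash u=v$ if $u$ and $v$ are joined by a finite chain of steps. Each step is either an instance of $\approx$, or passes between $C[l/z]$ and $C[r/z]$ for a tree $C$ and an equation $l=r$ of $E$.

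Associativity of substitution gives (E1) and (E2) below, and (E3) follows from (E1).

- **(E1)** If $E\Vdash\theta=\theta'$, then $E\Vdash u[\theta/x]=u[\theta'/x]$.
- **(E2)** If $E\Vdash e$, then $E[\theta/x]\Vdash e[\theta/x]$.
- **(E3)** If $E'\Vdash E$ and $E\Vdash e$, then $E'\Vdash e$.

### 2.2 Syntax

The calculus $\mathsf{DTT_{CBN}}$ [1, §2.1.1] has $1$, $\Pi$, $\Sigma$ with projections, and identity types with the usual eliminator $\mathsf J$ and derived transport $\mathsf{subst}$. It also has finite families $B$, given by closed indices $a_i$ and distinct constructors $b_{ij}:B(a_i)$. For a type $C$ in $\Gamma$, their eliminator is

$$\frac{\Gamma\vdash b:B(a)\qquad\{\Gamma,\ p:\mathsf{Id}(a_i,a),\ q:\mathsf{Id}(\mathsf{subst}(p,b_{ij}),b)\vdash t_{ij}:C\}_{i,j}}{\Gamma\vdash\mathsf{case}^{p,q}(b;\,t_{ij}):C}.$$

We add types $TA$, with terms $\mathsf{return}\,a$ and $m\ \mathsf{to}\ x.\,n$, where $x$ is not free in the type of $n$. Types of the form $\Pi_\Delta TA$, for a telescope $\Delta$, are **computation types**. They correspond to the thunk types of dCBPV$^-$ [1, §5.2]. We then make any selection from the following effects.

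- A **signature** of operations $\mathsf{op}(m_1,\dots,m_n):TA$, for $m_i:TA$, and of constants with closed types. Choice, errors, printing and global state are given by operations.
- **Control.** Contexts may contain labels $k\div A$. If $\Gamma,k\div A\vdash m:TA$, then $\Gamma\vdash\mathsf{letcc}\,k.m:TA$. If $k\div A$ and $a:A$, then $\mathsf{throw}\,k\,a:TC$.
- **Recursion.** If $\Gamma,x:A\vdash t:A$, then $\Gamma\vdash\mathsf{fix}\,x.t:A$. Recursion is **encapsulated** if $A$ must be a computation type, and **unrestricted** otherwise. We write $\Omega$ for $\mathsf{fix}\,x.x$.

Types may mention any term. For example, $\mathsf{Id}_{TA}(m,n)$ is a type.

### 2.3 A Translation into Trees

The **ground types** are the types $\mathsf{Id}(a,a')$ and $B(a)$. We list the constructors of a ground type as $c_1,\dots,c_n$, so an identity type has only $c_1=\mathsf{refl}$.

Each type $A$ translates to a list $A^\circ$ of primes, and each term $t$ to a tuple $t^\circ$ of trees. The type $1$ gives the empty list, $\Sigma$ concatenates lists, and $\Pi_{x:A}C$ prefixes $A^\circ$ to the arguments of each prime of $C^\circ$. A ground type gives $(o,\dots,o)\to o$, with $n$ arguments, and $TA$ gives $(A^\circ\to o)\to o$.

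We identify $c_j$ with $\lambda k_1\dots k_n.k_j$, and put $\mathsf{case}(b;t_1,\dots,t_n)=\lambda y.\,b\,(t_1y)\dots(t_ny)$, componentwise on tuples. Pairs, projections, abstraction and application translate in the evident way. Operations become constants of type $(o,\dots,o)\to o$, and $\mathsf{fix}$ becomes the least fixed point. The remaining clauses are as follows, where $p:\mathsf{Id}(a,a')$ in the clause for $\mathsf J$.

$$\begin{aligned}
\mathsf J(p;z.d)^\circ&=\mathsf{case}(p^\circ;d^\circ[a^\circ/z]), &\mathsf{case}^{p,q}(b;t_j)^\circ&=\mathsf{case}(b^\circ;t_j^\circ[\mathsf{refl}/p,\mathsf{refl}/q]),\\
(\mathsf{return}\,a)^\circ&=\lambda k.\,k\,a^\circ, &(m\ \mathsf{to}\ x.n)^\circ&=\lambda k.\,m^\circ(\lambda x.\,n^\circ k),\\
\mathsf{op}(m_i)^\circ&=\lambda k.\,\mathsf{op}\,(m_1^\circ k)\dots(m_n^\circ k), &(\mathsf{letcc}\,k.m)^\circ&=\lambda k.\,m^\circ k,\\
(\mathsf{throw}\,k\,a)^\circ&=\lambda k'.\,k\,a^\circ.
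\end{aligned}$$

On the pure calculus, this is the translation $(-)^T$ of [1] followed by Church encoding. As in [1], equality is inherited from the simply typed level: two terms of the same type are judgementally equal when their translations are related by $\approx$. Equality of types is the induced congruence.

In place of Ty-Ext we adopt the rule

$$\frac{\{\Gamma\vdash p_i:\mathsf{Id}(u_i,v_i)\}_{i\le m}\qquad\Gamma\vdash a,a':A\qquad\{u_i^\circ=v_i^\circ,\ p_i^\circ=\mathsf{refl}\}_{i\le m}\Vdash a^\circ=a'^\circ}{\Gamma\vdash\mathsf{cong}(p_1,\dots,p_m):\mathsf{Id}_A(a,a')}\ \text{Cong}$$

with translation $\mathsf{case}(p_1^\circ;\dots\mathsf{case}(p_m^\circ;\mathsf{refl}))$. If there is no recursion and $\approx$ is equality, the last premise has a finite witness that can be checked mechanically.

Identity types have a derived $\mathsf{case}^{p,q}$. Let $b:\mathsf{Id}(a,a')$ and $\Gamma,p:\mathsf{Id}(a,a'),q:\mathsf{Id}(p,b)\vdash t:C$. Apply $\mathsf J$ to $b$ with motive $(\Pi_{p:\mathsf{Id}(x,x')}\mathsf{Id}(p,y)\to C)\to C$ and method $\lambda f.f\,\mathsf{refl}\,\mathsf{refl}$. Then apply the result to $\lambda p\,q.t$. This term has the translation given above for $\mathsf{case}^{p,q}$.

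## 3 A Category with Families of Games with Claims

We annotate primes in two ways. Equations record dependency, and sorts record where effects may occur.

A **sort** is a pure sort variable, an effectful sort variable, or the effectful constant $\mathsf r$. A pure variable may be instantiated by any sort, and an effectful variable by any effectful sort. A sort is **partial** if recursion is unrestricted, or if recursion is encapsulated and the sort is effectful.

**Definition 3.1 (Arena with Claims).** Arenas $\Delta$ and entries $R$ are given by

$$\Delta::=(x_1:R_1,\dots,x_n:R_n),\qquad R::=(\Delta;F)\to s\ \mid\ \forall\alpha.\,(\Delta;F)\to\alpha.$$

Here $s$ is a sort, $\alpha$ is a sort variable, and $F$ is a finite set of equations between trees, called **claims**. We omit $F$ when it is empty. The variables of $\Delta$ are bound throughout $\Delta$ and $F$. The final sort of an entry is its **target**. An entry of the first form is its own only **instance**, and the instances of the second form arise by instantiating $\alpha$.

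Whoever moves at a variable of type $(\Delta;F)\to s$ supplies the arguments $\Delta$ and claims $F$. A semantic context $\Gamma;E$ records Opponent's variables and claims.

**Definition 3.2 (Validity).** For a finite prefix $\sigma'$ of $\sigma$, we define $\Gamma;E\vDash\sigma'\lhd\sigma$, read "$\sigma'$ **certifies** $\sigma$", by induction. Unchanged contexts are omitted.

- **(V1)** $\sigma'\lhd\sigma:(x_i:R_i)_i$ if $\sigma_i'\lhd\sigma_i:R_i[\sigma/x]$ for all $i$.
- **(V2)** $\lambda x.M'\lhd\lambda x.M:(\Delta;F)\to s$ if $\Gamma,\Delta;E\cup F\vDash M'\lhd M$ at $s$, where $x$ are the variables of $\Delta$. For a quantified entry, $s$ is the bound sort variable, taken fresh.
- **(V3)** $y\,N'\lhd y\,N$ at $s$ if the entry of $y$ in $\Gamma$ has an instance $(\Delta;F)\to s$, with variables $x$, such that $N'\lhd N:\Delta$ and $E\Vdash F[N/x]$.
- **(V4)** $\bot\lhd M$ at $s$ if $s$ is partial.

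A tree, body or tuple is **valid** if it is the join of an increasing chain of its certificates.

Thus, along every P-view, Player's claims must follow from Opponent's. Certificates are needed because a claim about an infinite argument refers to the whole of that argument. A finite valid tree certifies itself. Without recursion, every valid tree is finite.

**Definition 3.3 (Arenas of Types).** We define the arena $[\![A]\!]_z$, whose variables $z$ stand for the inhabitant of $A$. We drop the subscript where possible.

- $[\![1]\!]$ is empty, and $[\![\Sigma_{x:A}C]\!]_{x,z}=[\![A]\!]_x,[\![C]\!]_z$.
- $[\![\Pi_{x:A}C]\!]_f$ is obtained from $[\![C]\!]_z$ by substituting $f\,x$ for $z$ in claims and prefixing $[\![A]\!]_x$ to the arguments of each entry.
- For a ground type $G$, with $\alpha$ pure,
$$[\![G]\!]_z=\Big(z:\forall\alpha.\big(k_j:(\,;F_j\cup\{z=c_j\})\to\alpha\big)_{j\le n}\to\alpha\Big).$$
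The **guard** $F_j$ is $a^\circ=a'^\circ$ for $\mathsf{Id}(a,a')$, and is $a_i^\circ=a^\circ$ for a constructor of $B(a)$ with index $a_i$.
- Without control, $[\![TA]\!]_z=\big(z:\forall\beta.(k:[\![A]\!]\to\beta)\to\beta\big)$, with $\beta$ effectful. With control, we drop the quantifier and replace $\beta$ by $\mathsf r$.

We call $k_j$ and $k$ **answers**, and the entries of $[\![A]\!]$ **questions**. The arena $[\![\Gamma]\!]$ concatenates the arenas of the types in $\Gamma$, a label contributing $k:[\![A]\!]\to\mathsf r$. Every context tacitly contains the signature. A constant has the arena of its type, and an operation has the entry $\forall\beta.(k_i:()\to\beta)_i\to\beta$ with $\beta$ effectful.

By induction on $A$, we have $[\![A[t/x]]\!]=[\![A]\!][t^\circ/x]$. Arenas of types have no free sort variables.

For illustration, take $f:T\mathbb B$, $g:\mathbb B\to TC$ and the type

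$$\mathsf{Id}(f,\mathsf{return}\,\mathsf{tt})\to\mathsf{Id}(f\ \mathsf{to}\ x.\,g\,x,\ g\,\mathsf{tt}).$$

The tree $\lambda p\,k.\,p\,k$ is valid, because Opponent's answer to $p$ makes a claim from which Player's follows. The tree $\lambda p\,k.\,k$ is not valid when $\approx$ is equality.

Write $R\equiv_ER'$ if $R$ and $R'$ differ only in the trees occurring in their claims, and $E$ entails that corresponding trees are equal. Bound variables are chosen not to occur in $E$.

**Lemma 3.4 (Weakening and Conversion).** *A certification in $\Gamma;E$ persists if we*

1. *extend $\Gamma$;*
2. *instantiate sort variables; or*
3. *replace $E$ by some $E'\Vdash E$, and replace the entries of $\Gamma$ and the arena concerned by $\equiv_{E'}$-related ones.*

*Proof.* We use induction on the certificate. Part 1 is immediate. For part 2, instances compose, and an instance of a partial sort is partial.

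For part 3, (E2) shows that $\equiv_{E'}$ survives substitution for bound variables. This handles (V1) and the arguments in (V3). Corresponding sets of claims entail each other in the presence of $E'$. With (E3), this handles (V2) and the entailment in (V3). ∎

**Lemma 3.5 (Copycat).** *If $x:R$ is in $\Gamma$, then $x$ certifies itself at $R$.*

*Proof.* We use induction on the nesting depth of $R$. The tree is $\lambda y.\,x\,y$. Rule (V2) adds the arguments $y$ and the claims $F$ to the context. In (V3), the arguments certify themselves by induction, and the claims required are $F$. ∎

**Lemma 3.6 (Composition).** *Let $\Gamma;E\vDash\tau'\lhd\tau:\Delta$, where the variables $x$ of $\Delta$ occur in neither $\Gamma$ nor $E$. Write $[\tau]$ for $[\tau/x]$. If*
$$\Gamma,\Delta,\Theta;\,E\cup D\vDash\sigma'\lhd\sigma:R,$$
*then*
$$\Gamma,\Theta[\tau];\,E\cup D[\tau]\vDash\sigma'[\tau']\lhd\sigma[\tau]:R[\tau].$$
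*The same holds for tuples and bodies.*

*Proof.* We use induction on the nesting depth of $\Delta$, and within that on $\sigma'$. Put $\Gamma_1=\Gamma,\Theta[\tau]$ and $E_1=E\cup D[\tau]$.

Rule (V1) is preserved by associativity of substitution. In (V2) we enlarge $\Theta$ and $D$. Rule (V4) is immediate.

In (V3), let the bodies be $y\,N'\lhd y\,N$, and let the instance be $(\Xi;F)\to s$, with variables $w$. The inner induction and (E2) give

$$\Gamma_1;E_1\vDash N'[\tau']\lhd N[\tau]:\Xi[\tau],\qquad E_1\Vdash F[\tau]\big[N[\tau]/w\big].\tag{2}$$

If $y$ is not among the $x$, we reapply (V3).

Suppose that $y=x_i$, and write $\tau_i'=\lambda w.L'$ and $\tau_i=\lambda w.L$. By (V1), (V2) and Lemma 3.4,

$$\Gamma_1,\Xi[\tau];\ E_1\cup F[\tau]\vDash L'\lhd L\quad\text{at }s.$$

The arena $\Xi$ has smaller depth than $\Delta$, so the outer induction lets us substitute the arguments of (2) for $w$. We obtain

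$$\Gamma_1;\ E_1\cup F[\tau]\big[N[\tau]/w\big]\vDash L'\big[N'[\tau']/w\big]\lhd L\big[N[\tau]/w\big]\quad\text{at }s.$$

By (2) and Lemma 3.4, the additional equations can be dropped. By (1), this is the required judgement. ∎

By continuity of substitution, the three lemmas also hold for validity. A **strategy** on an arena is an $\approx$-class that contains a valid tuple. It is **finite** if it contains a finite valid tuple.

**Theorem 3.7.** *There is a category with families whose contexts are closed arenas and whose types are arenas over a context, both taken up to $\equiv_\emptyset$. Its morphisms and terms are strategies.*

*Proof.* Identities and projections are valid by Lemma 3.5, and composites by Lemma 3.6. Comprehension is concatenation, and its universal property is (V1). All operations respect $\approx$, by (E1) and Lemma 3.4. The equations are those of substitution on trees. ∎

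**Lemma 3.8 (Dependent Case Analysis).** *Let $b$ be valid at $[\![G]\!]$ in $\Gamma;E$, where $G$ is ground. Put $E_j=E\cup F_j\cup\{b=c_j\}$. If each $t_j$ is valid at $[\![C]\!]$ in $\Gamma;E_j$, then $u=\mathsf{case}(b;t_1,\dots,t_n)$ is valid at $[\![C]\!]$ in $\Gamma;E$.*

*Proof.* Fix an entry $R$ of $[\![C]\!]_z$, and let $R[u/z]$ have arguments $\Theta$ and target $s$. Let $M_j$ be the body of the corresponding component of $t_j$. By (E1), $E_j\Vdash u=t_j$. Hence, by Lemma 3.4, $M_j$ is valid at $s$ in $\Gamma,\Theta;E_j$.

This says that $(M_1,\dots,M_n)$ is valid in $\Gamma,\Theta;E$ at the arena of answers of $G$, with $s$ for $\alpha$ and $b$ for $z$. Write $b=\lambda k.L$. By Lemmas 3.4 and 3.6, $L[M/k]$ is valid at $s$. It is the body of the corresponding component of $u$. ∎

## 4 Soundness, Faithfulness and Completeness

Throughout this section, the selection of effects and the congruence $\approx$ are arbitrary.

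### 4.1 Soundness and Faithfulness

**Theorem 4.1 (Soundness and Faithfulness).** *If $\Gamma\vdash t:A$, then $t^\circ$ is valid at $[\![A]\!]$ in $[\![\Gamma]\!];\emptyset$. Two terms of the same type are judgementally equal exactly when they denote the same strategy.*

*Proof.* The second statement holds by the definition of equality. We prove the first by induction on derivations.

*Structural rules, $1$, $\Sigma$ and $\Pi$.* The structural rules follow from Lemmas 3.4–3.6. The rules for $1$ and $\Sigma$ restate (V1). Unfolding (V1) and (V2), a tuple $f$ is valid at $[\![\Pi_{x:A}C]\!]$ exactly when $f\,x$ is valid at $[\![C]\!]$ in the context extended by $[\![A]\!]_x$. This gives abstraction and, with Lemma 3.6, application.

*Ground types.* A constructor makes only reflexive claims. For each remaining rule we apply Lemma 3.8, checking the branches as follows.

- For $\mathsf J$ with motive $D$, the tuple $d^\circ[a^\circ/z]$ is valid at $[\![D]\!][a^\circ,a^\circ,\mathsf{refl}]$. Under $a^\circ=a'^\circ$ and $p^\circ=\mathsf{refl}$, this arena converts to $[\![D]\!][a^\circ,a'^\circ,p^\circ]$.
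- For $\mathsf{case}^{p,q}$, the equations $E_j$ make $(\mathsf{refl},\mathsf{refl})$ valid at the types of $p$ and $q$. We substitute it by Lemma 3.6.
- For Cong, we apply Lemma 3.8 once for each $p_i$. The accumulated equations are those of the last premise, so they justify the final $\mathsf{refl}$.

*Computations.* The rules for $\mathsf{return}$, $\mathsf{throw}$ and operations follow from (V2), (V3) and Lemma 3.4. For $m\ \mathsf{to}\ x.n$, the tree $\lambda x.\,n^\circ k$ is valid at $[\![A]\!]\to s$, where $s$ is the target of $k$. We substitute it for the answer variable of $m^\circ$. For $\mathsf{letcc}$, we substitute the label for that variable.

*Recursion.* Let $\sigma$ be the least solution of $\sigma=t^\circ[\sigma/x]$, and let $(t_n)$ be a chain of certificates with join $t^\circ$. The entries of $[\![A]\!]$ have partial targets, so the tuple $\sigma_0$ with all bodies $\bot$ certifies $\sigma$. By Lemma 3.6, each $\sigma_{n+1}=t_n[\sigma_n/x]$ certifies $t^\circ[\sigma/x]=\sigma$. By continuity, these form a chain with join $\sigma$. ∎

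### 4.2 Full Completeness

Call a type **prime** if it has the form $\Pi_\Delta X$, where $\Delta$ is a telescope of prime types, and $X$ is ground or is $T(\Sigma\Delta')$ for another such telescope $\Delta'$.

**Lemma 4.2 (Decomposition of Types).** *For every type $A$ there is a telescope $\Delta$ of prime types with $[\![\Sigma\Delta]\!]=[\![A]\!]$. There are terms converting between $A$ and $\Sigma\Delta$ whose translations are identities.*

*Proof.* We use induction on the shape of $A$, ignoring indices. The conversions are built from currying, the unit and associativity laws of $\Sigma$, the action of $T$ on maps, and

$$\Pi_{x:A}\Sigma_{y:C}D\ \cong\ \Sigma_{f:\Pi_{x:A}C}\,\Pi_{x:A}D[f\,x/y].$$

Each translates to an identity, and each leaves the arena of Definition 3.3 unchanged. ∎

**Theorem 4.3 (Full Completeness at All Types).** *Let $\Gamma\vdash A$ be any type, with $\Gamma$ free of labels. Every finite tuple valid at $[\![A]\!]$ in $[\![\Gamma]\!];\emptyset$ is $t^\circ$ for some $\Gamma\vdash t:A$. In particular, without recursion the interpretation is full and faithful.*

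*Proof.* We generalise the statement so as to keep track of Opponent's claims. Let $\Gamma$ be a context in which some variables of identity type are **marked**, and let $\varepsilon$ substitute $\mathsf{refl}$ for them. We say that $\Gamma$ **represents** the semantic context consisting of $[\![\Gamma]\!][\varepsilon]$, without the marked entries, and

$$E=\{u^\circ[\varepsilon]=v^\circ[\varepsilon]\ :\ p:\mathsf{Id}(u,v)\text{ is marked}\}.$$

We show, by induction on size, that every finite $\sigma$ valid at $[\![A]\!][\varepsilon]$ in this context is $t^\circ[\varepsilon]$ for some $\Gamma\vdash t:A$. The semantic context may also contain answers of enclosing questions, with sort variables as targets.

By Lemma 4.2, we may assume that $A$ is a telescope of prime types. By the same lemma, each question variable $y$ of the context or signature is the translation of a term $\hat y$ of prime type with the same entry. We define the components of $\sigma$ in order, substituting each term found into the later types.

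At a prime type $\Pi_\Delta X$, we move $\Delta$ into the context. There remains a tree $\lambda k.M$, where $k$ are the answers of $X$ and $M$ is valid at the target $s$ of $X$. By induction on $M$, we construct $t:X$ with $t^\circ[\varepsilon]=\lambda k.M$. With control and $X=TA'$ we make one adjustment. We add $k$ as a label, construct $t$ with $t^\circ[\varepsilon]=\lambda k'.M$ for a fresh $k'$, and take $\mathsf{letcc}\,k.t$.

The sorts limit the head of $M$. If $s$ is a variable, it was fresh when $k$ was introduced. As arenas of types have no free sort variables, the only answers with target $s$ are those in $k$. If $s=\mathsf r$, the answers with target $s$ are labels. If $X$ is ground, then $s$ is pure, which excludes operations and variables of computation type. This leaves six cases. In each, $n$ denotes the terms defining the arguments $N$, which exist by induction.

1. *$M=\bot$.* Then $s$ is partial, so $\Omega:X$ is available.
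2. *$M=\mathsf{op}\,M_1\dots M_l$.* Apply $\mathsf{op}$ to the terms defining the $M_i$.
3. *$M=y\,N\,(\lambda x.M')$, with $\hat y$ of computation type.* Take $\hat y\,n\ \mathsf{to}\ x.\,t'$, where $t'$ defines $M'$ in the extended context.
4. *$M=k''N$, with $k''$ an answer of a type $TA''$.* Take $\mathsf{return}\,n$ without control, and $\mathsf{throw}\,k''\,n$ with control.
5. *$M=y\,N\,M_1\dots M_l$, where $b=\hat y\,n$ has ground type.* The body $M_j$ is valid under $E$, the $j$-th guard of the type of $b$, and $y\,N=c_j$. Take the variables $p,q$ of the $j$-th branch of $\mathsf{case}^{p,q}(b;-)$ and mark them. Then $\Gamma,p,q$ represents exactly this context, up to the orientation of equations. Induction gives branches $t_j$. The translation of $\mathsf{case}^{p,q}(b;t_j)$ replaces $p$ and $q$ by $\mathsf{refl}$, so this term defines $M$.
6. *$M=k_j$, with $X$ ground.* Validity gives $E\Vdash F_j[\varepsilon]$. Let $H$ consist of $u^\circ=v^\circ$ and $p=\mathsf{refl}$, for all marked $p:\mathsf{Id}(u,v)$. By (E1), $H\Vdash w=w[\varepsilon]$ for every tree $w$. Hence $H\Vdash E$, and so $H\Vdash F_j$. Applying Cong to all marked variables gives a proof $e$ of the guard, with $e^\circ[\varepsilon]=\mathsf{refl}$. Take $e$ if $X$ is an identity type, and $\mathsf{subst}(e,c_j)$ otherwise.

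The theorem is the case in which no variable is marked. ∎

For unrestricted recursion, this proves for our model the definability of compact elements conjectured in [1, §4.6.1].

### 4.3 The Limits of Completeness under Recursion

**Proposition 4.4.** *Take encapsulated recursion, a single binary operation, and equality for $\approx$. There are uncountably many strategies on $T1$. The set of closed types $\mathsf{Id}_{T1}(m,n)$ that carry a strategy is not recursively enumerable. Hence no calculus with recursively enumerable typing is sound for the model and defines all its finite strategies.*

*Proof.* Every binary tree of operations with leaves $k$ gives a valid tree on $T1$. This proves the first statement.

Xiao and Sun [18] prove that equality of the trees generated by two higher-order recursion schemes, over one binary and one nullary symbol, is $\Pi^0_1$-complete. Read the base type as $T1$, the binary symbol as $\mathsf{op}$, and the nullary symbol as $\mathsf{return}\,\langle\rangle$. Using nested fixed points, a scheme becomes a closed term $m:T1$. The body of $m^\circ$ is the generated tree with $k$ at its leaves. This is clear for finite unfoldings and follows in general by continuity.

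The only candidate strategy on $\mathsf{Id}(m,n)$ is the finite tree $\mathsf{refl}$. It is valid exactly when $m^\circ=n^\circ$. ∎

## 5 Dependent Games for Local State

A strategy that uses a hidden cell is no longer determined by its views. We now describe such strategies directly. In this section recursion is encapsulated, $\approx$ is equality, and operations and control are optional.

### 5.1 Stratified Types

A type $P$ is **pure** if it is built by $1$, $\Sigma$ and $\Pi$ from ground types whose indices have pure types. We require every type in a derivation to be **stratified**:

$$A::=P\mid\Sigma_{x:A}A'\mid C,\qquad C::=TA\mid\Pi_{x:A}C.$$

Variables that come from pure types are **pure**. The others, namely variables of computation type and answers of types $TA$, are **names**.

A valid tree at a pure arena meets only pure sorts. It is therefore finite, contains no $\bot$ and mentions only pure variables. This has two consequences.

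- All claims are equations between such trees. We may therefore restrict Definition 2.1 to finite chains of finite trees, since the proofs above only substitute pure components into claims. Typing is then recursively enumerable, despite recursion.
- A certificate agrees with the tree it certifies on all pure arguments that it reaches. So every certificate is itself valid.

The only constants are allocators, of two kinds. **General references** are given by $\mathsf{new}:A\to T\big(TA\times(A\to T1)\big)$, for every stratified $A$. They return methods $\mathsf{get}$ and $\mathsf{set}$. In (V3), $\mathsf{new}$ may take the arena of any such type, with pure trees substituted for its variables. These arenas are closed under substitution, so Theorem 4.1 still holds.

**Ground references** are given by $\mathsf{new}_G:T(TG\times T1\times\dots\times T1)$, for each nonempty closed enumeration $G$. There is one command to write each constructor, and the cell initially holds $c_1$.

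### 5.2 History Trees

**Definition 5.1 (History Tree).** History trees are the possibly infinite trees

$$h::=\bot\ \mid\ \mathsf{op}(h_1,\dots,h_n)\ \mid\ y\,N\,(h_1,\dots,h_n)\ \mid\ a\langle N\rangle(b).K.$$

The third form is a **query** of a pure variable $y$, with a subtree for each answer. The fourth is a **move** at Opponent's name $a$. Its pure arguments are the trees $N$, and Player creates fresh names $b$ for its other arguments.

Opponent may then move at any name that Player has created on the branch. Accordingly, the **Opponent node** $K$ assigns to each such name $b'$ an abstraction $K(b')=\lambda x.h_{b'}$ over its arguments.

**Definition 5.2 (Validity and Visibility).** A history tree is **valid** in $\Gamma;E$ at an effectful sort $s$ if the following conditions hold at every node.

- The subtrees of an operation have the same context and sort.
- In a query, $y$ is in $\Gamma$ and $N$ is valid at its arguments. The subtree $h_j$ has the same sort, and the claims of the $j$-th answer, instantiated by $N$, are added to $E$.
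- In a move, $a$ is in $\Gamma$ and has an instance $\Delta\to s$. The tuple $N$ is valid at the pure entries of $\Delta$. The names $b$ receive the other entries, instantiated by $N$.
- If a Player name $b'$ has arguments $\Theta$ and target $s'$, taken fresh if quantified, then $h_{b'}$ has context $\Gamma,\Theta;E$ and sort $s'$.

It is **visible** if the conditions still hold when, in the last clause, $\Gamma;E$ is the context of the move that created $b'$.

In a valid tree, Player may use every variable and claim on the branch. In a visible tree, it may use only those in its view.

A **stateful strategy** on $[\![A]\!]$ has a valid tree for each pure entry. For each other entry it has an abstraction $\lambda x.h$, where $h$ is valid in the context extended by the arguments $x$.

We compute stateful strategies with a machine. A configuration $(M,S,\eta)$ consists of a body, a store, and an assignment of trees to Player's names. The store steps are as follows, with $\ell$ fresh in the first.

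$$\begin{aligned}
(\mathsf{new}\,V\,(\lambda g\,w.M),\,S,\,\eta)&\leadsto(M[\mathsf{get}_\ell/g,\mathsf{set}_\ell/w],\,S[\ell\mapsto V],\,\eta),\\
(\mathsf{get}_\ell\,(\lambda x.M),\,S,\,\eta)&\leadsto(M[S(\ell)/x],\,S,\,\eta),\\
(\mathsf{set}_\ell\,V\,M,\,S,\,\eta)&\leadsto(M,\,S[\ell\mapsto V],\,\eta).
\end{aligned}$$

Ground references have the same steps, with $V$ the appropriate constructor.

The history tree $\mathrm{tr}(M,S,\eta)$ is found by performing store steps for as long as possible. If they never stop, or reach $\bot$, the result is $\bot$. An operation or query is copied, and each branch continues with the same $S$ and $\eta$. A body with head $a$, pure arguments $N$ and other arguments $V$ gives $a\langle N\rangle(b).K$, where

$$\eta'=\eta[b\mapsto V],\qquad K(b')=\lambda x.\,\mathrm{tr}(\eta'(b')\,x,\,S,\,\eta').$$

The map $\mathrm{tr}$ is continuous. The denotation $\langle\!\langle t\rangle\!\rangle$ is obtained from $t^\circ$ by replacing each non-pure component $\lambda x.M$ by $\lambda x.\mathrm{tr}(M,\emptyset,\emptyset)$.

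### 5.3 Soundness, Compositionality and Completeness

**Theorem 5.3 (Full Completeness for Local State).** *Let $\Gamma\vdash A$ be stratified, with $\Gamma$ free of labels.*

1. *For $\Gamma\vdash t:A$, the denotation $\langle\!\langle t\rangle\!\rangle$ is a stateful strategy. It is visible if $t$ uses only ground references.*
2. *The denotation $\langle\!\langle t[u/x]\rangle\!\rangle$ is obtained from $\langle\!\langle t\rangle\!\rangle$ and $\langle\!\langle u\rangle\!\rangle$ by a continuous operation of interaction.*
3. *Every finite stateful strategy is $\langle\!\langle t\rangle\!\rangle$ for a term $t$ with general references. If it is visible, ground references suffice.*

*Proof of 1.* Validity of history trees is a condition on nodes, so it is preserved by joins of chains. Since certificates are valid and $\mathrm{tr}$ is continuous, we may assume that the machine starts on a finite valid body.

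We maintain the following invariant. In the context of the current node, extended by the methods of the allocated cells:

- $M$ is valid at the current sort;
- each $S(\ell)$ is valid at the arena chosen when $\ell$ was allocated;
- each $\eta(b)$ is valid at the entry of $b$.

Contexts only grow along a branch, so Lemma 3.4 preserves the last two conditions. Allocation and writing preserve the invariant by inversion of (V3), and reading does so by Lemma 3.6. At a query or move, (V3) gives the conditions of Definition 5.2, because pure arguments do not mention methods. When Opponent moves at $b$, (V2) for $\eta(b)$ restores the first condition.

With ground references, methods have closed types and stored values are constructors, which are valid in every context. We may then require $M$ to be valid in the visible context, and $\eta(b)$ in the context where $b$ was created. The same argument gives visibility.

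*Proof of 2.* First let $\theta$ substitute valid pure trees for pure variables. It acts on a history tree by substituting in all pure arguments and expanding queries. A query $y\,N\,(h_1,\dots,h_n)$ becomes the decision tree of $(y\,N)[\theta]$, with $h_j[\theta]$ at the leaves that answer $c_j$. We extend this action to infinite trees by continuity.

Store steps commute with $\theta$, and $\theta$ acts in the same way on a body $y\,N\,M_1\dots M_n$. So every configuration $\kappa$ satisfies

$$\mathrm{tr}(\kappa[\theta])=\mathrm{tr}(\kappa)[\theta].\tag{3}$$

This deals with the pure components of $u$. It remains to compute the history tree of $M[\tau/x]$ when the $x$ are names.

Consider finite networks of configurations with disjoint locations, exactly one of which is active. We start with the single configuration for $M$. The active member runs until it produces a node, and the network proceeds as follows.

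- Operations, queries and moves at external names are passed to the outside. An external Opponent move activates the member that owns the name concerned.
- A move at a name owned by another member is internal. It activates that member, with the pure arguments substituted for the generic ones and the fresh names as its new Opponent names.
- A move at $x_i$ is also internal, and starts a new copy of the configuration for $\tau_i$ in the same way.

An infinite run of internal moves gives $\bot$. By (3), the network can be run on the history trees of its members alone. This defines interaction, which is continuous because each node of the result depends on finitely many nodes of the arguments.

We show that the network produces $\mathrm{tr}(M[\tau/x],\emptyset,\emptyset)$. By continuity, we may take $M$ and $\tau$ finite. **Flatten** a network by uniting its stores, replacing each $x_i$ by $\tau_i$, and replacing each internal name by its value under its owner's $\eta$. This terminates, since a value mentions only older names.

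The initial network flattens to $M[\tau/x]$. By (1), an internal move leaves the flattened configuration unchanged. Every other step of the network is the same step of the flattening.

Finally, internal moves cannot go on forever. Read the flattened body as an unnormalised simply typed term. An internal move with arguments $\beta$-reduces this term. An internal move without arguments leaves it unchanged, and any internal move that immediately follows is at an older name. Strong normalisation excludes an infinite run.

*Proof of 3.* Pure components and pure arguments are defined by the induction in Theorem 4.3. For each node $h$, and each context representing that of $h$, we construct a term $t_h:TC$ such that the machine produces $h$ from $t_h^\circ[\varepsilon]\,k$.

Without control, $k$ and $C$ are the answer and answer type of the question that introduced the sort of $h$. With control they are arbitrary, and the term for each Opponent question begins with $\mathsf{letcc}$. Divergence, operations and queries are treated as in cases 1, 2 and 5 of Theorem 4.3.

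Give each Player name $b$ a computation type $C_b$. If $b$ is a question, $C_b$ is its own type. If $b$ is the return point, with arguments $\Theta$, of a call made in a term of type $TC$, then $C_b=\Pi_\Theta TC$. By induction on the height of subtrees, $K(b)$ is defined by a term $H(K,b):C_b$.

Player will pass a **dispatcher** $d_b:C_b$ for $b$. The induction hypothesis applies to configurations in which $\eta$ assigns to the earlier names their dispatchers. Given arguments $n$, the move at $a$ is made as follows. If $a$ is an answer, use $\mathsf{return}\,n$ or $\mathsf{throw}\,a\,n$. If it is a question with return point $b$, use $\hat a\,n\ \mathsf{to}\ x.\,d_b\,x$.

*General references.* At $a\langle N\rangle(b).K$, go through the arguments in order, so that each type is well formed. For each new name $b$, including a return point, allocate a cell of type $C_b$ holding $\lambda x.\Omega$, and put

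$$d_b=\lambda x.\ \mathsf{get}_b\ \mathsf{to}\ f.\,f\,x.$$

Next, for every Player name $b'$ created so far, write $H(K,b')$ into the cell of $b'$. Then make the move.

The terms $H(K,b')$ are typed in the current context. It contains every variable and marked proof of the branch, which is what validity requires. After these store steps the machine plays $a\langle N\rangle(b)$. When Opponent moves at $b'$, the dispatcher reads $H(K,b')$, and the induction hypothesis applies.

*Ground references.* At the start of each component, allocate one cell. Its values are a dummy initial value and the Opponent nodes of the tree. Write $K$ into it before the move $a\langle N\rangle(b).K$, and put

$$d_b=\lambda x.\ \mathsf{get}\ \mathsf{to}\ i.\ \mathsf{case}\big(i;\ K'\mapsto H(K',b)\,x\big).$$

Here $K'$ ranges over $K$ and the Opponent nodes below it, and all other values give $\Omega$.

Visibility says that $H(K',b)$ can be typed in the context where $b$ is created. The definition is well founded, since $K'(b)$ is a proper subtree. Whenever Opponent moves, the cell holds the current Opponent node, so the dispatcher selects the correct term. As the cell holds a constructor, the case analysis produces no query. ∎

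Every stateful strategy is the join of its finite truncations, and these are valid. By Theorem 5.3, it follows that interaction preserves validity, and likewise visibility, for all stateful strategies.

**Remark 5.4 (Dependency on Stateful Terms).** The allocators $\mathsf{new}_G$ have closed types. Theorem 4.3 therefore covers ground references at *all* types, with $\approx$ taken to be equality in a simply typed model of state. A history-sensitive strategy is then admitted when it has a valid innocent representative, which is less informative than Definition 5.2.

The obvious direct condition is that Player's claims be true of the observable behaviour whenever Opponent's are. This condition is unsound. Take a Boolean cell holding $\mathsf{tt}$, and put

$$U[z]=\mathsf{set_{ff}};\ z\ \mathsf{to}\ x.\ \mathsf{set_{tt}};\ \mathsf{return}\,x.$$

A program can hide the cell and return $\mathsf{get}$ together with a function. Given a proof of $\mathsf{Id}(\mathsf{get},\mathsf{return}\,\mathsf{tt})$, the function returns $U[\mathsf{get}]$, $U[\mathsf{return}\,\mathsf{tt}]$ and a proof, obtained by $\mathsf J$, that they are equal.

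The cell holds $\mathsf{tt}$ whenever Opponent has control, so the hypothesis is true of the behaviour. Yet the two computations return $\mathsf{ff}$ and $\mathsf{tt}$ respectively.

## 6 Conclusions and Future Work

Recording dependency as equations on moves makes it independent of the sorts that govern effects. One composition lemma and one definability argument then cover operations, control and recursion at all types. For stratified types, cells that hold dependently typed closures let Player use the claims made anywhere in the history, and definability extends to local state.

Two questions remain. The first is whether the definable history-sensitive strategies have a direct description at types that depend on stateful terms. By Remark 5.4, such a description cannot rest on the behavioural truth of claims. The second is whether a variant of the model, with a typed notion of entailment, is fully complete for the effectful calculus without Cong.

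## References

1. M. Vákár. *In Search of Effectful Dependent Types.* DPhil thesis, University of Oxford, 2017. arXiv:1706.07997.
2. S. Abramsky, R. Jagadeesan and M. Vákár. Games for dependent types. ICALP 2015.
3. M. Vákár, R. Jagadeesan and S. Abramsky. Game semantics for dependent types. *Information and Computation* 261, 2018.
4. J. M. E. Hyland and C.-H. L. Ong. On full abstraction for PCF: I, II, and III. *Information and Computation* 163, 2000.
5. P.-L. Curien. Abstract Böhm trees. *Mathematical Structures in Computer Science* 8, 1998.
6. S. Abramsky and G. McCusker. Linearity, sharing and state. *Electronic Notes in Theoretical Computer Science* 3, 1996.
7. S. Abramsky, K. Honda and G. McCusker. A fully abstract game semantics for general references. LICS 1998.
8. J. Laird. Full abstraction for functional languages with control. LICS 1997.
9. R. Harmer and G. McCusker. A fully abstract game semantics for finite nondeterminism. LICS 1999.
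10. V. Blot and J. Laird. Extensional and intensional semantic universes: a denotational model of dependent types. LICS 2018.
11. N. Yamada. Game semantics of Martin-Löf type theory. *Mathematical Structures in Computer Science*, 2023.
12. O. Laurent. Game semantics for first-order logic. *Logical Methods in Computer Science* 6, 2010.
13. V. Sjöberg and S. Weirich. Programming up to congruence. POPL 2015.
14. P. Fu and A. Stump. Self types for dependently typed lambda encodings. RTA-TLCA 2014.
15. H. Thielecke. From control effects to typed continuation passing. POPL 2003.
16. K. Watkins, I. Cervesato, F. Pfenning and D. Walker. *A Concurrent Logical Framework I.* Technical report CMU-CS-02-101.
17. J. Laird. A fully abstract trace semantics for general references. ICALP 2007.
18. M. Xiao and Y. Sun. Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678, 2026.
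19. H. Herbelin. On the degeneracy of Σ-types in presence of computational classical logic. TLCA 2005.
20. P.-M. Pédrot and N. Tabareau. The fire triangle: how to mix substitution, dependent elimination, and effects. POPL 2020.
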